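\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Unique ergodicity of the unstable foliation]{Unique ergodicity of the unstable foliation for discretized Anosov flows}
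\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the strong unstable foliation of a discretized Anosov flow has a single holonomy-invariant transverse measure, up to scale, whenever the flow is transitive and not orbit equivalent to a suspension. The result holds for $C^1$ diffeomorphisms in any dimension. It strengthens the theorem of Guelman and Martinchich that such a map has a unique minimal unstable lamination. We obtain the same conclusion for attracting basic pieces that are not suspensions and for circle skew-products that are not virtually trivial. All three statements follow from a dichotomy for maps that act quasi-isometrically on a one-dimensional center foliation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold. A $C^1$ diffeomorphism $f:M\to M$ is \emph{partially hyperbolic} if $Df$ preserves a dominated splitting
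$$TM=E^s\oplus E^c\oplus E^u$$
in which $E^s\neq 0$ is uniformly contracted and $E^u\neq 0$ is uniformly expanded. We always assume $\dim E^c=1$. Such a map is a \emph{discretized Anosov flow} if $f(x)=\varphi_{\tau(x)}(x)$ for a topological Anosov flow $\varphi_t$ and a continuous function $\tau>0$. Time-one maps of Anosov flows and their $C^1$-small perturbations are the basic examples.

Let $\W^s$ and $\W^u$ be the foliations tangent to $E^s$ and $E^u$. An \emph{unstable lamination} is a non-empty compact union of leaves of $\W^u$. Guelman and Martinchich \cite{GM} proved that a discretized Anosov flow has only one minimal unstable lamination when $\varphi_t$ is transitive and not orbit equivalent to a suspension. Their theorem extends earlier work of Rodriguez Hertz and Ures \cite{HU} near time-one maps. For $C^1$-open and dense sets of systems, finer topological results are in \cite{CP}.

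This paper concerns the distribution of the unstable leaves. A \emph{transverse measure} for $\W^u$ is a non-zero family of Radon measures on transversals that is invariant under holonomy. The foliation is \emph{uniquely ergodic} if it has exactly one transverse measure up to a constant factor. Every unstable lamination carries a transverse measure, so unique ergodicity implies uniqueness of the minimal lamination. For general foliations the converse fails, since even a minimal flow may have several invariant probabilities.

\subsection{Discretized transitive Anosov flows}

Under exactly the hypotheses of \cite[Theorem A]{GM} we prove:

\begin{thmA}
Let $f(x)=\varphi_{\tau(x)}(x)$ be a discretized Anosov flow. If $\varphi_t$ is transitive and not orbit equivalent to a suspension, then $\W^u$ and $\W^s$ are uniquely ergodic.
\end{thmA}

Suspensions have to be excluded: for the time-one map of a constant-time suspension, each fiber over the circle carries its own transverse measure.

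\begin{cor}\label{corA}
Let $f$ be as in Theorem A. The support of the transverse measure of $\W^u$ is the unique minimal unstable lamination. If $\dim E^u=1$, then moreover:
\begin{enumerate}
\item there is a probability $\mu$ on $M$ such that, for any sequence of unstable arcs whose lengths tend to infinity, the normalized length measures converge to $\mu$;
\item there is $\lambda>1$ such that, for every non-trivial compact unstable arc $\gamma$, the sequence $\lambda^{-n}\length(f^n(\gamma))$ has a finite positive limit.
\end{enumerate}
\end{cor}

When $f$ is the time-one map of a mixing Anosov flow, unique ergodicity is due to Furstenberg \cite{Fu} for horocycle flows and to Bowen and Marcus \cite{BM} in general. In that case the flow preserves $\W^u$. For a general discretization it does not, the center direction may be contracted in some places and expanded in others, and $\W^u$ need not be minimal.

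The closest results we know for such maps are the following. Buzzi, Fisher and Tahzibi \cite{BFT} construct transverse measures (Margulis systems) for $C^2$ discretized Anosov flows with minimal strong foliations. Ures, Viana, Yang and Yang \cite{UVYY} obtain transverse measures as limits of dynamical averages, for maps that factor over an Anosov automorphism and have mostly contracting center. Buzzi, Shi, Yang and Yang \cite{BSYY} bound the sequence in Corollary \ref{corA}(2) above and below for perturbations of time-one maps of geodesic flows on surfaces, as part of a program aimed at unique ergodicity of expanding foliations. Theorem A needs no smoothness beyond $C^1$, no minimality and no information on center exponents.

\subsection{Discretized non-transitive Anosov flows}

The same strengthening applies to \cite[Theorem A']{GM}.

\begin{thmAp}
Let $f(x)=\varphi_{\tau(x)}(x)$ be a discretized Anosov flow and let $\Lambda$ be an attracting basic piece of $\varphi_t$. If $\varphi_t|_\Lambda$ is not orbit equivalent to a suspension, then, up to scale, exactly one transverse measure for $\W^u$ is supported in $\Lambda$.
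\end{thmAp}

\subsection{Skew-products}

A \emph{partially hyperbolic skew-product} is a partially hyperbolic map with an invariant center foliation $\W^c$ whose leaves are the fibers of a circle bundle. The bundle is \emph{virtually trivial} if it becomes a product in some finite cover.

\begin{thmB}
Let $f$ be a partially hyperbolic skew-product that induces a transitive map on $M/\W^c$. If the bundle is not virtually trivial, then $\W^u$ and $\W^s$ are uniquely ergodic.
\end{thmB}

\subsection{Quasi-isometric centers and beyond}

The three theorems are cases of one statement, whose terms are defined in Section \ref{prelim}. The set $\Lambda=M$ is irreducible precisely when the center-stable and center-unstable foliations are minimal.

\begin{thmC}
Let $f$ be a dynamically coherent partially hyperbolic diffeomorphism that acts quasi-isometrically on an orientable one-dimensional center foliation $\W^c$, and let $\Lambda$ be an irreducible set. Then $\W^c$ has a global section over $\Lambda$, or, up to scale, exactly one transverse measure for $\W^u$ is supported in $\Lambda$.
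\end{thmC}

To prove it, we compare two transverse measures on the slabs that lie between two stable leaves in a center-stable leaf. A maximum principle shows that the largest possible ratio is realized exactly on a compact family of slabs, and so is the smallest. Chaining these slabs along one center leaf then forces the two ratios to agree.

The comparison is a form of Birkhoff's projective metric \cite{Bi} on a cone of log-Lipschitz densities, as in \cite{Li}. The use of a maximum principle follows Choquet and Deny \cite{CD}. Malicet's work on stationary measures of random circle homeomorphisms \cite{Ma} is a model for the link between measures and minimal sets. The two topological ingredients, Lemma \ref{lemL} and Proposition \ref{prop2}, are adapted from \cite{GM}. We prove them again because we need them for stable leaves relative to $\Lambda$.

We do not classify the transverse measures when a global section exists. We also do not treat maps whose action on the center is not quasi-isometric, such as general collapsed Anosov flows \cite{BFP}. For these, the uniqueness question raised in \cite{GM} is not answered here.

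\section{Preliminaries}\label{prelim}

\subsection{Partial hyperbolicity and transverse measures}

From now on $f$ is \emph{dynamically coherent}: it preserves foliations $\W^{cs}$ and $\W^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. Their intersection is the center foliation $\W^c$. We write $d$ for the intrinsic distance in a stable leaf and $\W^s_r(x)$ for the open ball of radius $r$. We use two standard facts, and their analogues for $\W^u$.

\begin{enumerate}
\item[(S1)] Stable leaves are simply connected and have uniformly polynomial growth. That is, there are $C,D>0$ such that every $1$-separated subset of $\W^s_r(x)$, $r\geq1$, has at most $Cr^D$ points. (An iterate of order $\log r$ sends $\W^s_r(x)$ into a unit ball.)
\item[(S2)] If $x_n\to x$, there are $r_n\to\infty$ and embeddings $j_n:\W^s_{r_n}(x)\to\W^s(x_n)$ with $j_n(x)=x_n$ that converge to the inclusion, in the $C^1$ topology on compact sets. For each $r$, the image of $j_n$ eventually contains $\W^s_r(x_n)$, and intrinsic distances converge.
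\end{enumerate}
For functions $\psi_n$ on $\W^s(x_n)$ and $\psi$ on $\W^s(x)$, we write $\psi_n\to\psi$ if $\psi_n\circ j_n\to\psi$ uniformly on compact sets.

Center-stable plaques form a complete system of transversals to $\W^u$. So a transverse measure $\nu$ consists of a Radon measure on each leaf of $\W^{cs}$, these measures being invariant under unstable holonomy. The support of $\nu$ is an unstable lamination. Conversely, every unstable lamination contains the support of a transverse measure, by Plante's theorem for leaves of subexponential growth \cite{Pl}.

Integrating the volume of unstable plaques against $\nu$ gives a finite measure $\mu_\nu$ on $M$. We call $\nu$ \emph{normalized} if $\mu_\nu(M)=1$. The normalized transverse measures form a compact metrizable space for vague convergence on center-stable leaves. The formula $(f^*\nu)(B)=\nu(f(B))$ defines another transverse measure $f^*\nu$.

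\subsection{Quasi-isometric action on $\W^c$}

Assume that $\W^c$ is oriented, and write $x+t$ for the time-$t$ image of $x$ under the unit speed center flow. A \emph{segment} is a pair $I=(x,t)$ with $t\geq0$, viewed as the center path of length $|I|=t$ from its \emph{initial point} $x$ to its \emph{final point} $x+t$. It may wind around a closed leaf. The map $f$ acts \emph{quasi-isometrically} on $\W^c$ if there is $C>0$ such that
\begin{equation}\label{qi}
|f^n(I)|\leq C(|I|+1)\qquad\text{for every segment $I$ and every $n\in\mathbb Z$.}
\end{equation}

We assume \eqref{qi} in the rest of this section and in Sections \ref{sec4} and \ref{sec5}. Passing to an iterate changes none of the foliations. So in those places we may also assume that $f$ preserves the orientation of $\W^c$ and that
\begin{equation}\label{contr}
\|Df|_{E^s}\|\leq 1/12.
\end{equation}

\begin{lemma}\label{lemPhi}
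For every $x\in M$ there is a surjective local homeomorphism
$$\Phi_x:\W^s(x)\times\R\to\W^{cs}(x),\qquad \Phi_x(z,t)=z+T_x(z,t),$$
with the following properties.
\begin{enumerate}
\item $T_x(x,t)=t$, each $T_x(z,\cdot)$ is an increasing homeomorphism of $\R$ fixing $0$, and each $\Phi_x(\cdot,t)$ is a homeomorphism onto $\W^s(x+t)$.
\item $\Phi_z(y,T_x(z,t))=\Phi_x(y,t)$ and $\Phi_{x+s}(\Phi_x(y,s),t)=\Phi_x(y,s+t)$. If $f$ sends the segment $(x,t)$ to $(f(x),t')$, then $f(\Phi_x(y,t))=\Phi_{f(x)}(f(y),t')$.
\item $T_x(z,t)$ is continuous in $(x,z,t)$ as long as $d(x,z)$ stays bounded.
\end{enumerate}
For $I=(x,t)$ and $z\in\W^s(x)$, say that $I_z=(z,T_x(z,t))$ is obtained by \emph{moving} $I$ to $z$.
\begin{enumerate}
\item[(4)] There is $C_1\geq1$ such that, if $I'$ is obtained from $I$ by a power of $f$ followed by a move, then $|I'|\leq C_1(|I|+1)$ and $|I|\leq C_1(|I'|+1)$.
\end{enumerate}
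\end{lemma}

\begin{proof}
A center path can be transported by stable holonomy along any stable path, in a unique way \cite[Section 2.3]{GM}. Indeed, a large power of $f$ makes the stable path very short and keeps the center path of bounded length, and then the local product structure applies. By (S1) the result depends only on the endpoint $z$ of the stable path. This defines $T_x(z,t)$.

Uniqueness of the transport gives (1) and (2); the inverse of $\Phi_x(\cdot,t)$ is $\Phi_{x+t}(\cdot,-t)$. The local product structure gives (3) and shows that $\Phi_x$ is a local homeomorphism. Its image is saturated by $\W^c$ and by $\W^s$, so it is the whole leaf.

For large $n$ the lengths of $f^n(I)$ and $f^n(I_z)$ differ by at most $1$. Applying \eqref{qi} to $f^n$ and $f^{-n}$ gives the first inequality in (4). The second follows by symmetry.
\end{proof}

\subsection{Irreducible sets}

\begin{definition}
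A non-empty compact $f$-invariant set $\Lambda$ is \emph{irreducible} if it is saturated by $\W^{cu}$ and, for every $x\in\Lambda$, it lies in the closure of $\W^{cs}(x)$ and in the closure of $\W^{cu}(x)$.

A \emph{stable lamination of $\Lambda$} is a non-empty compact set $\Sigma\subset\Lambda$ such that $\W^s(x)\cap\Lambda\subset\Sigma$ for every $x\in\Sigma$.

A \emph{global section over $\Lambda$} is a compact set $N\subset\Lambda$ such that $(x,t)\mapsto x+t$ is a surjective local homeomorphism from $N\times\R$ to $\Lambda$.
\end{definition}

If a global section exists, the center flow on $\Lambda$ is orbit equivalent to the suspension of its first return map.

Fix an irreducible set $\Lambda$. We will use the following observation several times:
\begin{equation}\label{transfer}
\parbox{0.82\textwidth}{if $x_n\to x$ in $\Lambda$ and $z\in\W^s(x)\cap\Lambda$, there are $z_n\in\W^s(x_n)\cap\Lambda$ with $z_n\to z$ and $d(x_n,z_n)$ bounded.}
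\end{equation}
To see this, intersect the local stable leaf of $j_n(z)$ with the local center-unstable leaf of $z$, which lies in $\Lambda$.

In particular the closure of $\W^s(x)\cap\Lambda$ is a stable lamination of $\Lambda$. Every stable lamination contains a minimal one. Distinct minimal ones are disjoint, and a minimal one is the closure of $\W^s(x)\cap\Lambda$ for each of its points $x$.

A family of segments in $\Lambda$ is \emph{saturated} if it is closed under moves to points of $\Lambda$. By Lemma \ref{lemPhi}(1), the initial points of a non-empty compact saturated family form a stable lamination of $\Lambda$, and so do its final points.

\begin{lemma}\label{lemL}
There is $L>0$ such that every segment of length $L$ in $\Lambda$ meets every unstable lamination contained in $\Lambda$ and every stable lamination of $\Lambda$.
\end{lemma}

\begin{proof}
We follow \cite[Section 4]{GM}. Let $x,y\in\Lambda$. Since $\W^{cs}(x)$ accumulates on $y$, it meets $\W^u(y)$. As $\Phi_x$ is onto, $\W^u(y)$ meets $\W^s_R(x+t)$ for some $R$ and some $|t|<R$. The intersection with $\W^{cs}(x)$ is transverse, so it persists for nearby pairs. By compactness one $R$ works for all $x,y\in\Lambda$.

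Apply this to $f^{-n}(x)$ and $f^{-n}(y)$, and iterate forward. We find a point of $\W^u(y)$ within distance $12^{-n}R$ of some $x+t_n$ with $|t_n|\leq C(R+1)$. So the closure of $\W^u(y)$ meets the segment of length $2C(R+1)$ centered at $x$.

For stable laminations exchange the roles of $s$ and $u$, and of $f$ and $f^{-1}$. The points of $\W^s(y)$ obtained in this way lie in $\W^{cu}(x)\subset\Lambda$, as required.
\end{proof}

\section{Proof of Theorems A, A', B and C}

Let $f$ and $\Lambda$ be as in Theorem C. That theorem is an immediate consequence of the next two propositions.

\begin{prop}\label{prop1}
Suppose that $\Lambda$ has a unique minimal stable lamination and that this lamination is not a global section over $\Lambda$. Then any two transverse measures supported in $\Lambda$ are proportional.
\end{prop}

\begin{prop}\label{prop2}
If $\Lambda$ has two distinct minimal stable laminations, then there is a global section over $\Lambda$.
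\end{prop}

\begin{remark}
Proposition \ref{prop1} also applies to many systems that have a global section. For instance, if $\Lambda=M$ and $\W^s$ is minimal, then $\W^u$ is uniquely ergodic. This includes the time-one map of every mixing Anosov flow.
\end{remark}

\begin{proof}[Proof of Theorems A and A' assuming Theorem C]
A discretized Anosov flow is dynamically coherent and satisfies \eqref{qi}. Its center leaves are the orbits of $\varphi_t$, and $\W^{cs}$, $\W^{cu}$ are the weak foliations of $\varphi_t$ \cite[Section 2]{GM}.

Let $\Lambda$ be an attracting basic piece, or $\Lambda=M$ if the flow is transitive. Then $\Lambda$ is saturated by $\W^{cu}$. The weak stable and weak unstable leaves of a basic piece are dense in it, so $\Lambda$ is irreducible. There is no global section over $\Lambda$, because $\varphi_t|_\Lambda$ is not orbit equivalent to a suspension. Theorem C gives the statements about $\W^u$. When $\Lambda=M$, it also applies to $f^{-1}$ and gives the statement about $\W^s$.
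\end{proof}

\begin{proof}[Proof of Theorem B assuming Theorem C]
Distinct transverse measures have distinct lifts to a finite cover. So we may pass to the orientation cover of $\W^c$ if necessary. It is shown in \cite[Section 3]{GM} that the resulting map is dynamically coherent, acts quasi-isometrically on $\W^c$ and has minimal center-stable foliation. The same holds for its inverse, so $M$ is irreducible.

Suppose that $N$ is a global section. The center leaves have bounded length, so the first return map to $N$ has finite order. Then $N\times S^1$ is a finite cover of $M$ in which the center leaves are the circles $\{\cdot\}\times S^1$. This contradicts the hypothesis. Now apply Theorem C to $f$ and to $f^{-1}$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{sec4}

Let $\cV$ be the set of transverse measures supported in $\Lambda$, and let $\cV_1\subset\cV$ be the compact set of normalized ones. The hypotheses of Proposition \ref{prop1} are used only in Subsection \ref{chain}.

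\subsection{The measure of a slab}

For $\nu\in\cV$ and $x\in M$, let $\nu_x$ be the pull-back of $\nu$ to $\W^s(x)\times\R$ by the local homeomorphism $\Phi_x$. Since $\Lambda$ is saturated by $\W^c$, this measure is concentrated on $(\W^s(x)\cap\Lambda)\times\R$.

\begin{lemma}\label{lemvague}
If $x_n\to x$ in $M$ and $\nu_n\to\nu$ in $\cV_1$, then the pull-backs of $(\nu_n)_{x_n}$ by $j_n\times\id$ converge vaguely to $\nu_x$.
\end{lemma}

\begin{proof}
The statement is local. Let $U$ be a small neighborhood of a point of $\W^s(x)\times\R$, so that $\Phi_x$ embeds $U$ in a center-stable plaque $P$. By Lemma \ref{lemPhi}(3) and the local product structure, for large $n$ the map $\Phi_{x_n}\circ(j_n\times\id)$ embeds $U$ in a plaque close to $P$.

Compose it with the unstable holonomy to $P$. We get open embeddings $H_n:U\to P$ that converge uniformly to $\Phi_x$. By holonomy invariance, the measures in the statement are equal on $U$ to $H_n^*(\nu_n|_P)$. These converge vaguely to $\Phi_x^*(\nu|_P)$, because $\nu_n|_P\to\nu|_P$.
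\end{proof}

A segment $I=(x,t)$ determines a closed slab and an open slab, and thus two Radon measures on $\W^s(x)$:
$$\nu^+_I(E)=\nu_x(E\times[0,t]),\qquad \nu^-_I(E)=\nu_x(E\times(0,t)).$$
We write $\nu_I^\pm(\psi)$ for the integral of a function $\psi$. By Lemma \ref{lemPhi}(2), these measures do not change when $I$ is moved, and
\begin{equation}\label{equiv}
\nu^\pm_I(\psi)=(f^*\nu)^\pm_{f^{-1}(I)}(\psi\circ f).
\end{equation}
Lemma \ref{lemL}, applied to $\supp\nu$, shows that for continuous $\psi\geq0$ and $x\in\Lambda$,
\begin{equation}\label{pos}
\nu^-_{(x,t)}(\psi)>0\qquad\text{if } t>L \text{ and } \psi(x)>0.
\end{equation}

By Lemma \ref{lemvague} and compactness, $\nu^+_{(z,t)}(\W^s_1(z))$ is bounded uniformly in $\nu\in\cV_1$, $z\in M$ and $t$ in a bounded interval. Cover $\W^s_r(x)$ by unit balls using (S1), and move $I$ to their centers using Lemma \ref{lemPhi}(4). We obtain
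$$\nu^+_I(\W^s_r(x))\leq C' r^D\qquad(r\geq1),$$
uniformly for $\nu\in\cV_1$ and bounded $|I|$. So exponentially decaying functions have uniformly small tails.

Lemma \ref{lemvague} now gives the following. Suppose that $\nu_n\to\nu$ in $\cV_1$, that $I_n=(x_n,t_n)\to I$, and that $\psi_n\to\psi$ are continuous functions with $0\leq\psi_n\leq \mathrm{const}\cdot e^{-d(x_n,\cdot)/4}$. Then
\begin{equation}\label{semi}
\limsup_n\,(\nu_n)^+_{I_n}(\psi_n)\leq\nu^+_I(\psi),\qquad
\liminf_n\,(\nu_n)^-_{I_n}(\psi_n)\geq\nu^-_I(\psi).
\end{equation}

\subsection{A maximum principle}

Put $a=C_1(L+2)$ and $b=C_1(a+2)$. Let $\cP$ be the family of segments $I$ in $\Lambda$ such that every segment obtained from $I$ by a power of $f$ followed by a move has length in $[L+1,b]$. This family is saturated and invariant under $f^{\pm1}$. It is compact by (S2) and Lemma \ref{lemPhi}(3). By Lemma \ref{lemPhi}(4), it contains every segment in $\Lambda$ with length in $[a,a+1]$.

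By (S1) there is $Z_0\geq1$ such that $\sum_{p\in X}e^{-d(p,\cdot)}\leq Z_0$ for every $1$-separated subset $X$ of a stable leaf. Let $\cT$ be the set of pairs $(I,\psi)$, where $I=(x,t)\in\cP$ and $\psi:\W^s(x)\to(0,\infty)$ satisfies
$$\psi(x)=1,\qquad \log\psi\text{ is $3$-Lipschitz},\qquad \psi\leq eZ_0\,e^{-d(x,\cdot)/2}.$$
By (S2) and the Arzel\`a--Ascoli theorem, every sequence in $\cT$ has a subsequence that converges in $\cT$.

We need two comparisons: of a slab with itself, and of its initial stable leaf with the slab. To treat them together, write $I^1=I$ and $I^0=(x,0)$ for $I=(x,t)$. For $\nu,\omega\in\cV$ and $i\in\{0,1\}$, define
$$K_i(\nu,\omega)=\sup_{(I,\psi)\in\cT}\frac{\nu^+_{I^i}(\psi)}{\omega^-_I(\psi)},\qquad
\cE_i(\nu,\omega)=\big\{I\in\cP:\ \nu^+_{I^i}=K_i(\nu,\omega)\,\omega^-_I\big\}.$$
The equality that defines $\cE_i$ is an equality of measures on a whole stable leaf. Note that $K_i(c\nu,c'\omega)=(c/c')K_i(\nu,\omega)$ for $c,c'>0$.

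\begin{lemma}\label{lemmax}
Let $\nu,\omega\in\cV$, $i\in\{0,1\}$ and $K=K_i(\nu,\omega)$.
\begin{enumerate}
\item The supremum $K$ is finite and attained, and $K_i$ is upper semicontinuous on $\cV_1\times\cV_1$.
\item Let $I=(x,t)\in\cP$ and let $g>0$ be a function on $\W^s(x)$ with $\omega^-_I(g)<\infty$. If $\log g$ is $\frac12$-Lipschitz, then
\begin{equation}\label{ineq}
\nu^+_{I^i}(g)\leq K\,\omega^-_I(g).
\end{equation}
If $\log g$ is $\frac14$-Lipschitz and equality holds in \eqref{ineq}, then $I\in\cE_i(\nu,\omega)$.
\item The family $\cE_i(\nu,\omega)$ is compact and saturated.
\item We have $K\leq K_i(f^*\nu,f^*\omega)$. If equality holds, then $\cE_i(f^*\nu,f^*\omega)\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{pos} and \eqref{semi}, the ratio is finite and upper semicontinuous on the sequentially compact set $\cV_1\times\cV_1\times\cT$.

(2) Let $X$ be a maximal $1$-separated subset of $\W^s(x)\cap\Lambda$. Put
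$$Z=\max\Big\{e^{-1},\sum_{p\in X}e^{-d(p,\cdot)}\Big\},\qquad g_p=\frac{g\,e^{-d(p,\cdot)}}{Z}\quad(p\in X).$$
Then $e^{-1}\leq Z\leq Z_0$ and $\log Z$ is $1$-Lipschitz. By maximality of $X$, we have $\sum_p g_p=g$ on $\W^s(x)\cap\Lambda$. Each $\log g_p$ is $\frac52$-Lipschitz, and
$$g_p/g_p(p)\leq eZ_0\,e^{-d(p,\cdot)/2}.$$
Hence $(I_p,g_p/g_p(p))\in\cT$. Moving $I$ does not change the measures, so $\nu^+_{I^i}(g_p)\leq K\omega^-_I(g_p)$. Summing over $p$ gives \eqref{ineq}.

Now suppose that $\log g$ is $\frac14$-Lipschitz and that equality holds. Let $\eta$ be a Lipschitz function with compact support. For small $|s|$, inequality \eqref{ineq} applies to $ge^{s\eta}$. So the differentiable function
$$s\mapsto K\omega^-_I(ge^{s\eta})-\nu^+_{I^i}(ge^{s\eta})$$
has a local minimum at $s=0$. Its derivative there vanishes, which means that $\nu^+_{I^i}(g\eta)=K\omega^-_I(g\eta)$. As $\eta$ is arbitrary and $g>0$, the two measures are equal.

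(3) Saturation is clear. Let $I=(x,t)$ be a limit of segments of $\cE_i(\nu,\omega)$. By \eqref{semi}, $\nu^+_{I^i}\geq K\omega^-_I$ as measures. By \eqref{ineq}, their difference has non-positive integral against the positive function $e^{-d(x,\cdot)/4}$. So the difference is zero.

(4) Let $(I,\psi)\in\cT$ attain the supremum $K$, and put $g=\psi\circ f$. By \eqref{contr}, $\log g$ is $\frac14$-Lipschitz. By \eqref{equiv}, the ratio for $f^*\nu$ and $f^*\omega$ at the segment $f^{-1}(I)\in\cP$ and the function $g$ equals $K$. Both claims now follow from (2).
\end{proof}

\subsection{Stable leaves of positive measure}

\begin{lemma}\label{lemsep}
Let $\Sigma$ be a minimal stable lamination of $\Lambda$. Suppose there is $\delta>0$ such that $x+t\notin\Sigma$ whenever $x\in\Sigma$ and $0<t<\delta$. Then $\Sigma$ is a global section over $\Lambda$.
\end{lemma}

\begin{proof}
Call $x\in\Sigma$ \emph{good} if it is an interior point of $\Sigma+[-\delta/2,\delta/2]$ relative to $\Lambda$. Good points form an open subset of $\Sigma$.

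Good points exist. By Lemma \ref{lemL}, finitely many translates of the compact set $\Sigma+[-\delta/4,\delta/4]$ under the center flow cover $\Lambda$. So this set has an interior point $x+t$ with $x\in\Sigma$ and $|t|\leq\delta/4$, and then $x$ is good.

Let $x$ be good and let $y_n\to x$ in $\Lambda$. For large $n$ there is $|s_n|\leq\delta/2$ with $y_n+s_n\in\Sigma$. Any limit $s$ of the $s_n$ satisfies $x+s\in\Sigma$, so $s_n\to0$.

Now let $z\in\W^s(x)\cap\Lambda$ and let $z_n\to z$ in $\Lambda$. By \eqref{transfer} we can choose $y_n\in\W^s(z_n)\cap\Lambda$ with $y_n\to x$ and $d(y_n,z_n)$ bounded. With $s_n$ as above, the point $z_n+T_{y_n}(z_n,s_n)$ belongs to $\W^s(y_n+s_n)\cap\Lambda\subset\Sigma$, and $T_{y_n}(z_n,s_n)\to0$. So $z$ is good. By minimality, every point of $\Sigma$ is good.

Together with $s_n\to0$, this shows that the map $(x,t)\mapsto x+t$ from $\Sigma\times\R$ to $\Lambda$ is open. It is locally injective by hypothesis, and onto by Lemma \ref{lemL}.
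\end{proof}

\begin{lemma}\label{lematom}
If no minimal stable lamination of $\Lambda$ is a global section, then every $\nu\in\cV$ gives zero mass to every stable leaf. In particular $\nu^+_I=\nu^-_I$ for every segment $I$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemmax}(1), the scale invariant function $\nu\mapsto K_0(\nu,\nu)$ has a maximum $\alpha$ on $\cV$. Every $x\in\Lambda$ is the initial point of a segment of $\cP$, and $e^{-d(x,\cdot)}$ is an admissible test function. So it suffices to prove that $\alpha=0$.

Suppose that $\alpha>0$. Take a maximizing measure and let $\nu$ be its image by $f^*$. By Lemma \ref{lemmax}(4), $K_0(\nu,\nu)=\alpha$ and the family $\cE=\cE_0(\nu,\nu)$ is non-empty. Its initial points form a stable lamination. Let $\Sigma$ be a minimal one contained in it.

By Lemma \ref{lemsep} and the hypothesis, there are $x_n\in\Sigma$ and $t_n>0$ with $x_n+t_n\in\Sigma$ and $t_n\to0$. Choose $I_n,J_n\in\cE$ with initial points $x_n$ and $x_n+t_n$. Along a subsequence, $x_n\to x$, and $I_n,J_n$ converge to segments $I,J\in\cE$ with initial point $x$.

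Let $\eta\geq0$ be a continuous function on $\W^s(x)$ with compact support and $\eta(x)>0$. For a Borel set $B\subset\R$, let $m_n(B)$ be the integral of $\eta\circ j_n^{-1}$ over $\W^s(x_n)\times B$ with respect to $\nu_{x_n}$. The definition of $\cE$ and Lemma \ref{lemPhi}(2) give
\begin{align*}
m_n([0,t_n])&\geq m_n(\{0\})+m_n(\{t_n\})\\
&=\alpha\, m_n\big((0,|I_n|)\big)+\alpha\, m_n\big((t_n,t_n+|J_n|)\big).
\end{align*}
Passing to the limit with Lemma \ref{lemvague}, we get
$$\nu^+_{(x,0)}(\eta)\geq\alpha\,\nu^-_I(\eta)+\alpha\,\nu^-_J(\eta)=2\,\nu^+_{(x,0)}(\eta).$$
This is impossible, because $\nu^+_{(x,0)}(\eta)=\alpha\,\nu^-_I(\eta)$ is finite, and positive by \eqref{pos}.
\end{proof}

\subsection{Chains of extremal slabs}\label{chain}

Assume now the hypotheses of Proposition \ref{prop1}, and let $\Sigma$ be the unique minimal stable lamination of $\Lambda$. It is contained in every stable lamination of $\Lambda$. By Lemma \ref{lematom} we may write $\nu_I$ for $\nu_I^\pm$.

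\begin{lemma}\label{lemends}
Let $\cE$ be a non-empty compact saturated family of segments in $\Lambda$. Every point of $\Sigma$ is the initial point of a segment of $\cE$ that ends in $\Sigma$, and the final point of a segment of $\cE$ that starts in $\Sigma$.
\end{lemma}

\begin{proof}
The initial points of $\cE$ form a stable lamination, which contains $\Sigma$. So the segments of $\cE$ that start in $\Sigma$ form a non-empty compact saturated family. The set of final points of this family contains $\Sigma$, for the same reason. Hence the segments of $\cE$ with both ends in $\Sigma$ also form a non-empty compact saturated family. Its sets of initial points and of final points are stable laminations contained in $\Sigma$, so both are equal to $\Sigma$.
\end{proof}

\begin{lemma}\label{lemone}
For all $\nu,\omega\in\cV$ we have $K_1(\nu,\omega)\,K_1(\omega,\nu)\leq1$.
\end{lemma}

\begin{proof}
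The product is upper semicontinuous and unchanged by rescaling either measure. So it attains a maximum. Take a maximizing pair and let $(\nu,\omega)$ be its image by $f^*$. By Lemma \ref{lemmax}(4), neither factor decreases under $f^*$. The two factors are positive and their product was maximal, so neither factor changes. Therefore $(\nu,\omega)$ is maximizing, and both families
$$\cE=\cE_1(\nu,\omega),\qquad \cE'=\cE_1(\omega,\nu)$$
are non-empty. Write $K=K_1(\nu,\omega)$ and $K'=K_1(\omega,\nu)$. We must show that $KK'=1$.

Fix $x\in\Sigma$ and a continuous function $\eta\geq0$ on $\W^s(x)$ with compact support and $\eta(x)>0$. For $t\geq0$ put
$$F(t)=\nu_{(x,t)}(\eta),\qquad G(t)=\omega_{(x,t)}(\eta).$$
These functions are finite, non-decreasing, zero at $0$, and positive for $t>L$. The families $\cE$ and $\cE'$ are defined by equalities of measures. So Lemma \ref{lemPhi}(2) gives, for $0\leq s<t$,
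\begin{align*}
F(t)-F(s)&=K\,(G(t)-G(s))&&\text{if }(x+s,t-s)\in\cE,\\
G(t)-G(s)&=K'(F(t)-F(s))&&\text{if }(x+s,t-s)\in\cE'.
\end{align*}

By Lemma \ref{lemends} we can chain segments of $\cE$ forward from $x$, with all endpoints in $\Sigma$. Their lengths lie in $[L+1,b]$. We obtain $t_j\to\infty$ such that
\begin{equation}\label{eqchain}
x+t_j\in\Sigma,\qquad F(t_j)=K\,G(t_j).
\end{equation}

Suppose first that $F$ is bounded. Chain segments of $\cE'$ forward from $x$ in the same way. This gives $t'_j\to\infty$ with $G(t'_j)=K'F(t'_j)$. In the limit,
$$F(\infty)=K\,G(\infty)=KK'F(\infty).$$
Since $0<F(\infty)<\infty$, we get $KK'=1$.

Suppose now that $F$ is unbounded. For each $j$, use Lemma \ref{lemends} to chain segments of $\cE'$ backward from $x+t_j$, until reaching a point $x+s_j$ with $s_j\in[0,b]$. Then
$$G(t_j)-G(s_j)=K'(F(t_j)-F(s_j)).$$
The terms $F(s_j)$ and $G(s_j)$ are bounded, while $F(t_j)\to\infty$. Dividing by $F(t_j)$ and using \eqref{eqchain}, we get $1/K=K'$.
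\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop1}]
Let $\nu,\omega\in\cV$, $K=K_1(\nu,\omega)$ and $K'=K_1(\omega,\nu)$. For $I=(x,t)\in\cP$ and $g=e^{-d(x,\cdot)/4}$, inequality \eqref{ineq} and Lemma \ref{lemone} give
$$\nu_I(g)\leq K\omega_I(g)\leq KK'\nu_I(g)\leq\nu_I(g).$$
So equality holds throughout, and $\nu_I=K\omega_I$ by Lemma \ref{lemmax}(2).

This applies to every $x\in\Lambda$ and every $t\in[a,a+1]$. Taking differences, we find that $\nu_x=K\omega_x$ on $\W^s(x)\times(a,a+1)$. Every $y\in\Lambda$ can be written as $\Phi_x(x,a+\frac12)$ with $x\in\Lambda$. Hence $\nu=K\omega$ on a neighborhood of $y$ in $\W^{cs}(y)$. Both measures vanish outside $\Lambda$, so $\nu=K\omega$.
\end{proof}

\section{Proof of Proposition \ref{prop2}}\label{sec5}

This section adapts \cite[Section 5]{GM} to stable laminations of $\Lambda$. Let $\Sigma_0$ and $\Sigma_1$ be distinct, hence disjoint, minimal stable laminations. For $x\in\Sigma_i$, let $r(x)\in(0,L]$ be the first positive time such that $x+r(x)\in\Sigma_{1-i}$. Put $J(x)=(x,r(x))$. The function $r$ is lower semicontinuous on $\Sigma_i$.

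\begin{lemma}\label{lemreg}
A limit of segments $J(x_n)$ with $x_n\in\Sigma_i$ never returns to $\Sigma_i$ after meeting $\Sigma_{1-i}$.
\end{lemma}

\begin{proof}
Call $x\in\Sigma_i$ \emph{regular} if the statement holds for all such limits with initial point $x$. By Baire's theorem, $r|_{\Sigma_i}$ has a point of continuity $x_0$. Consider a limit segment whose initial point is close to $x_0$. From its first point in $\Sigma_{1-i}$ onward, it stays close to $x_0+r(x_0)\in\Sigma_{1-i}$, and so it avoids $\Sigma_i$. Thus all points of $\Sigma_i$ near $x_0$ are regular.

Moves within $\Lambda$ preserve the order in which a segment meets $\Sigma_0$ and $\Sigma_1$. In particular, moving $J(x_n)$ to $z_n\in\W^s(x_n)\cap\Lambda$ gives $J(z_n)$. By \eqref{transfer} and Lemma \ref{lemPhi}(3), if $x$ is not regular then no point of $\W^s(x)\cap\Lambda$ is regular. That set is dense in $\Sigma_i$, so every point of $\Sigma_i$ is regular.
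\end{proof}

Let $F_i$ be the union of the segments, possibly of length zero, that have both ends in $\Sigma_i$ and avoid $\Sigma_{1-i}$. An \emph{$i$-gap} is an open center arc from $\Sigma_i$ to $\Sigma_{1-i}$ that avoids both laminations. Let $G_i$ be the union of the $i$-gaps. By Lemma \ref{lemL}, the sets $F_0,F_1,G_0,G_1$ form a partition of $\Lambda$.

Each $F_i$ is closed. Indeed, a segment in its definition is an initial part of some $J(x)$ with $x\in\Sigma_i$. A limit of such segments has both ends in $\Sigma_i$, so it avoids $\Sigma_{1-i}$ by Lemma \ref{lemreg}.

Each $G_i$ is open. Otherwise a point of an $i$-gap would be a limit of points of $G_{1-i}$. It would then lie on a limit of segments $J(x_n)$ with $x_n\in\Sigma_{1-i}$. The ends of this limit segment are in $\Sigma_0\cup\Sigma_1$, so it contains the closure of the $i$-gap. It therefore meets $\Sigma_i$ and later $\Sigma_{1-i}$, against Lemma \ref{lemreg}.

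Choose a continuous function $\theta:\Lambda\to[0,1]$ equal to $i$ on $F_i$. Define $\rho:\Lambda\to\R/\mathbb Z$ by $\rho=\theta \bmod 1$ on $G_0$ and $\rho=0$ elsewhere. This map is continuous on each of the closed sets $\Lambda\setminus G_0$ and $\Lambda\setminus G_1$, hence on $\Lambda$.

Let $\Delta(x,t)$ be the increment of a real lift of $\rho$ along the segment $(x,t)$. By Lemma \ref{lemL}, a segment of length $2L$ crosses at least one whole $0$-gap. Each whole $0$-gap contributes $1$ to the increment, and the partial ones at the two ends contribute non-negative amounts. So $\Delta(x,2L)\geq1$ for all $x\in\Lambda$.

Following Schwartzman \cite{Sc}, we average:
$$\bar\rho(x)=\rho(x)+\frac1{2L}\int_0^{2L}\Delta(x,t)\,dt \pmod 1.$$
The map $\bar\rho$ is continuous. Its derivative along the center flow is $\Delta(x,2L)/2L$, which is continuous and at least $1/2L$. Therefore $\bar\rho^{-1}(0)$ is a global section over $\Lambda$. \qed

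\section{Proof of Corollary \ref{corA}}

Let $\nu$ be the normalized transverse measure of $\W^u$. Every unstable lamination carries a transverse measure, so it contains $\supp\nu$. Hence $\supp\nu$ is the unique minimal unstable lamination.

Assume now that $\dim E^u=1$, and take unstable arcs whose lengths tend to infinity. Their endpoints become negligible, so every weak limit of their normalized length measures has the form $\mu_{\nu'}$ for a normalized transverse measure $\nu'$ (see \cite{Pl}). Since $\nu'=\nu$, statement (1) holds with $\mu=\mu_\nu$.

For (2), let $\omega$ be the transverse measure of $\W^s$, which lives on center-unstable leaves. By uniqueness there is $\lambda>0$ such that $\omega(f(B))=\lambda\,\omega(B)$. Apply Section \ref{sec4} to $f^{-1}$ with $\Lambda=M$. Each segment $I$ with initial point $x$ defines a measure $\omega_I$ on $\W^u(x)$. By Lemma \ref{lematom} and \eqref{semi}, this measure depends continuously on $I$.

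Let $I(x)$ be the orbit segment of $\varphi_t$ from $x$ to $\varphi_{\tau(x)}(x)=f(x)$. Unstable holonomy takes $I(x)$ to $I(y)$ for $y\in\W^u(x)$. So $m=\omega_{I(x)}$ is a well defined measure on each unstable leaf, and
$$m(f(\gamma))=\lambda\,m(\gamma)$$
for every unstable arc $\gamma$. The measure of the concatenation of $I(x),\dots,I(f^{k-1}(x))$ is $(1+\lambda+\dots+\lambda^{k-1})\,m$. For large $k$ this concatenation is longer than $L$, so $m$ has full support in each leaf by \eqref{pos}.

Let $d^u$ be the distance along unstable leaves, and put
$$h(x)=\int_{\W^u(x)}\max\{0,1-d^u(x,y)\}\,dm(y).$$
The function $h$ is continuous and positive on $M$. The $m$-measure of unit arcs is uniformly bounded. So Fubini's theorem shows that the integral of $h$ over an unstable arc $\gamma$, with respect to length, is $m(\gamma)+O(1)$.

Apply this to $f^n(\gamma)$, whose length tends to infinity, and use (1):
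$$\lambda^n m(\gamma)=\length(f^n(\gamma))\Big(\int h\,d\mu+o(1)\Big).$$
It follows that $\lambda>1$ and that $\lambda^{-n}\length(f^n(\gamma))$ converges to $m(\gamma)/\int h\,d\mu$, which is finite and positive. \qed

\end{document}
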